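# A short proof of the Barilari–Boarotto formula for Kolmogorov operators on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barilari and Boarotto computed the first correction to the small-time diagonal heat kernel of a Kolmogorov–Fokker–Planck operator on a surface. We prove their formula without evaluating any convolution or Gaussian moment. Langer's turning-point substitution turns the operator into a variable multiple of the Kolmogorov operator plus a potential. The variable multiple contributes to the correction only the time derivative of a constant, so the correction is the value of the potential. One application of Dynkin's formula bounds the remainder to all orders.

## 1. Introduction

### The theorem

Let $M$ be a smooth surface without boundary. Let $X_0,X_1$ be smooth vector fields such that $X_1$ and $X_2=[X_0,X_1]$ are linearly independent everywhere. Let $\mu$ denote the volume form with $\mu(X_1,X_2)=1$, and also the associated positive measure. Put
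$$
L=X_0+\tfrac12\big(X_1^2+(\operatorname{div}_\mu X_1)X_1\big).
$$
Define the function $c$ by $[X_1,X_2]\equiv cX_2 \pmod{X_1}$. The curvature-like invariants defined in [2, §4.3] are
$$
K_1=3X_1c-c^2,\qquad K_2=2c .
$$

Fix $o\in M$. As in [2], the heat kernel $p_t=p(t,o,\cdot)$ is the density with respect to $\mu$ of the diffusion with generator $L$ started at $o$. If the diffusion explodes, it is killed at the explosion time. We use only two standard facts about it.

* The function $p_t\ge0$ has mass at most $1$, and it is continuous (indeed smooth, by Hörmander's theorem [6]).
* Dynkin's formula, which is Itô's formula in expectation, holds: for $\varphi\in C_c^\infty([0,t]\times M)$,
$$
\int_M\varphi(t,\cdot)\,p_t\,d\mu=\varphi(0,o)+\int_0^t\!\!\int_M(\partial_\tau+L)\varphi(\tau,\cdot)\,p_\tau\,d\mu\,d\tau. \tag{1}
$$

**Theorem 1.** *Suppose that $X_0(o)=a_0X_1(o)$ for some real $a_0$, and write $|X_0(o)|=|a_0|$. Then, as $t\to0$, there is an asymptotic expansion*
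$$
p(t,o,o)\sim\frac{\sqrt{12}}{2\pi t^2}\big(1+A_1t+A_2t^2+\cdots\big),
$$
*where*
$$
A_1=-\tfrac12\operatorname{div}_\mu(X_0)(o)-\tfrac12|X_0(o)|^2+\tfrac1{14}K_1(o)-\tfrac1{70}K_2(o)^2. \tag{2}
$$

### Previous results

Formula (2) is due to Barilari and Boarotto [2, Theorem 2]. They state the expansion as $1+A_1t+o(t)$, for $M$ compact or $M=\mathbb R^2$, and for vector fields with bounded derivatives of all orders. Theirs is the only proof of (2) that I know.

That proof localizes the semigroup, rescales it, and iterates Duhamel's formula three times. It then needs nine space-time convolutions, four of them double, which involve Gaussian moments up to order six. Most of these calculations are left to the reader.

Earlier, Paoli [14] obtained the leading term at a zero of the drift for a general class of Hörmander operators. Barilari and Paoli [3] treated linear drifts with constant diffusion to all orders. Expansions to all orders are also known in neighbouring settings:

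* sub-Riemannian heat kernels [5];
* averaged diffusions [13];
* planar kinetic Brownian motion [16];
* the Euclidean Fokker–Planck operator with a potential [1].

None of these results is used below.

### What is new

The contribution is the proof, which rests on two observations.

1. Up to conjugation by a function, $L$ is locally *exactly* of the form $\rho^{-1}\big(\tfrac12\partial_x^2+x\partial_y+V\big)$. Moreover $V(o)$ is the right side of (2). This is Section 2.
2. The factor $\rho$, normalized by $\rho(o)=1$, does not affect $A_1$, for a reason of homogeneity. Hence $A_1=V(o)$. This is Section 3.

Together they replace all nine convolutions. In Section 4, a single use of (1) replaces both the localization argument and the estimate of the Duhamel remainder. As by-products, no compactness or growth assumption is needed, and $o(t)$ improves to a full expansion.

Several ingredients are classical. The change of variable is Langer's substitution for an ordinary differential equation with a simple turning point [8], [12, Ch. 11]. The second observation is an analogue of the conformal invariance of the coefficient of $t^{-1}$ for the conformal Laplacian, due to Parker and Rosenberg [15]; see also [4]. Comparing a formal solution with the true kernel is the usual parametrix method [11]. Lemma 3 uses the familiar triangular action of Ornstein–Uhlenbeck operators on polynomials; compare [10].

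## 2. The normal form

Let $L_0=\tfrac12\partial_x^2+x\partial_y$.

**Proposition 2.** *There are coordinates $(x,y)$ centred at $o$, and smooth functions $\rho>0$, $\psi>0$ and $V$ near $o$, such that*
$$
L(\psi u)=\rho^{-1}\psi\,(L_0+V)u\qquad\text{for all smooth }u. \tag{3}
$$
*The functions $\rho$, $\psi$ and $d\mu/(dx\,dy)$ equal $1$ at $o$, and $V(o)$ is the right side of (2).*

*Proof.* **Straightening $X_1$.** Choose coordinates $(s,y)$ centred at $o$ with
$$
X_1=\partial_s,\qquad X_0=a\,\partial_s+f\,\partial_y .
$$
Then $X_2=-a_s\partial_s-f_s\partial_y$, so the hypotheses say that $f(o)=0$ and $f_s\ne0$. Near $o$ the set $\{f=0\}$ is therefore a graph $s=\gamma(y)$. Replace $s$ by $s-\gamma(y)$, and $y$ by $y/f_s(o)$. This keeps $X_1=\partial_s$, and on a small rectangle we now have
$$
f=s\,g(s,y),\qquad g>0\text{ smooth},\qquad g(o)=1 .
$$
Directly from the definitions,
$$
d\mu=\frac{ds\,dy}{f_s},\qquad c=\frac{f_{ss}}{f_s},\qquad \operatorname{div}_\mu X_1=-c,\qquad \operatorname{div}_\mu (X_0)(o)=(a_s-ac)(o). \tag{4}
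$$
The last identity uses $f(o)=f_y(o)=0$. In particular,
$$
L=\tfrac12\partial_s^2+\big(a-\tfrac c2\big)\partial_s+f\partial_y .
$$

**Langer's substitution.** Set
$$
x(s,y)=s\left(\frac32\int_0^1\sqrt r\,\sqrt{g(rs,y)}\;dr\right)^{2/3}.
$$
This function is smooth and $x_s(o)=1$. So $(x,y)$ is a chart near $o$, and $d\mu/(dx\,dy)=1$ at $o$.

The definition says that $\tfrac23|x|^{3/2}=\big|\int_0^s\sqrt{|f(r,y)|}\,dr\big|$. Differentiate in $s$ and square. Since $x$ and $f$ both have the sign of $s$, we obtain
$$
x\,x_s^2=f. \tag{5}
$$
By the chain rule and (5), in the chart $(x,y)$ we have
$$
L=x_s^2\,(L_0+\beta\,\partial_x),\qquad 
\beta=\frac{Lx}{x_s^2}=\frac{x_{ss}}{2x_s^2}+\frac{a-c/2}{x_s}+x\,x_y . \tag{6}
$$
Here $x_s,x_{ss},x_y$ are the partial derivatives of the function $x(s,y)$.

**Removing $\beta\partial_x$.** Put $\rho=x_s^{-2}$. In the chart $(x,y)$, put
$$
\psi=\exp\Big(-\int_0^x\beta(r,y)\,dr\Big).
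$$
Since $\psi_x=-\beta\psi$, identity (3) holds with
$$
V=-\tfrac12(\beta_x+\beta^2)+x\,\psi_y/\psi .
$$

**The value $V(o)$.** Along $y=0$, write
$$
x=s+ks^2+ls^3+O(s^4),\qquad a=a_0+a_1s+O(s^2).
$$
Note that $x\,x_y=O(s^2)$, because $x(0,y)=0$. Equations (5), (4) and (6) give, in turn,
$$
\begin{aligned}
f&=s+5ks^2+(7l+8k^2)s^3+O(s^4),\\
c&=10k+(42l-52k^2)s+O(s^2),\\
\beta&=(k+3ls)(1-4ks)+\big(a_0-5k+(a_1-21l+26k^2)s\big)(1-2ks)+O(s^2)\\
&=a_0-4k+(a_1-2ka_0-18l+32k^2)s+O(s^2).
\end{aligned}
$$
Since $\partial_x=\partial_s$ at $o$, it follows that
$$
V(o)=-\tfrac12(a_1-10ka_0)-\tfrac12a_0^2+9l-24k^2 .
$$
By (4), $\operatorname{div}_\mu(X_0)(o)=a_1-10ka_0$. Finally, $K_1(o)=126l-256k^2$ and $K_2(o)=20k$, so
$$
\tfrac1{14}K_1(o)-\tfrac1{70}K_2(o)^2=9l-24k^2 .\qquad\square
$$

## 3. The formal solution

By (3), the equation to solve is $\rho\,\partial_tu=(L_0+V)u$. Put $H=\partial_t-L_0$. Kolmogorov's Gaussian [7],
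$$
G(t,x,y)=\frac{\sqrt{12}}{2\pi t^2}\exp\Big(-\frac{2x^2}{t}-\frac{6xy}{t^2}-\frac{6y^2}{t^3}\Big),
$$
satisfies $HG=0$ and $\iint G\,dx\,dy=1$.

Give $x,t,y$ their usual weights $1,2,3$ (see [9]). For $j\in\mathbb Z$, let
$$
E_j=\operatorname{span}\{t^ix^my^n\,G:\ i\in\mathbb Z,\ m,n\in\mathbb Z_{\ge0},\ 2i+m+3n=j\}.
$$
Multiplication by $x,t,y$ raises the index $j$ by $1,2,3$ respectively. The derivatives $\partial_x,\partial_t,\partial_y$ lower it by the same amounts.

Every $u\in E_j$ has the form $t^{j/2-2}F(x/t^{1/2},y/t^{3/2})$ with $F$ a Schwartz function. Writing $z=(x,y)$ and $\|z\|=|x|+|y|^{1/3}$, we therefore have, for every $m\ge 0$,
$$
\sup_z\|z\|^m|u(t,z)|=O\big(t^{(j+m)/2-2}\big),\qquad \int|u(t,z)|\,dz=O(t^{j/2}). \tag{7}
$$
Only a term with $m=n=0$ survives at the origin, so
$$
u(t,0,0)=\text{const}\cdot t^{j/2-2},\quad\text{and the constant is $0$ if $j$ is odd.} \tag{8}
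$$

**Lemma 3.** *For $j\ge1$, the map $H:E_j\to E_{j-2}$ is onto.*

*Proof.* Let $\xi=x+2y/t$ and $\eta=x+3y/t$. The space $E_j$ is spanned by the functions $PG$ with
$$
P=t^i\xi^m\eta^n,\qquad 2i+m+n=j .
$$
The corresponding functions $t^{-1}PG$ span $E_{j-2}$. Since $HG=0$ and $G_x=-t^{-1}(4x+6y/t)G$, the product rule gives
$$
H(PG)=\big(t^{-1}DP-\tfrac12P_{xx}\big)G,\qquad D=t\partial_t-tx\partial_y+(4x+6y/t)\partial_x .
$$
We have $Dt=t$, $D\xi=2\xi$ and $D\eta=\eta$. Hence $DP=(i+2m+n)P$, that is,
$$
H(PG)=\frac{j+3m+n}{2}\;t^{-1}PG-\tfrac12P_{xx}G .
$$
The first coefficient is positive. The last term lies in $E_{j-2}$ and has degree $m+n-2$ in $(\xi,\eta)$; it vanishes if $m+n<2$. By induction on $m+n$, every $t^{-1}PG$ belongs to $H(E_j)$. $\square$

Group the Taylor series of $\rho$ and $V$ at $o$ by weight:
$$
\rho\sim1+\rho_1+\rho_2+\cdots,\qquad V\sim V_0+V_1+\cdots .
$$
Thus $\rho_m$ and $V_m$ are polynomials in $x,y$ of weight $m$, with $\rho_0=1$ and $V_0=V(o)$.

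Put $u_0=G$. For $j\geq 1$, choose $u_j\in E_j$ recursively so that
$$
Hu_j=\sum_{m=0}^{j-2}V_m\,u_{j-2-m}-\sum_{m=1}^{j}\rho_m\,\partial_tu_{j-m}. \tag{9}
$$
Lemma 3 allows this, since the right side lies in $E_{j-2}$.

**The key step.** For $j=2$ we make a specific choice. As $\rho$ does not depend on $t$, equation (9) reads
$$
Hu_2=V(o)\,G-\partial_t(\rho_1u_1+\rho_2G).
$$
By Lemma 3 there is $w\in E_4$ with $Hw=\rho_1u_1+\rho_2G$. Since $H(tG)=G$ and $H$ commutes with $\partial_t$, we may take
$$
u_2=V(o)\,tG-\partial_tw .
$$
By (8) with $j=4$, the function $w(t,0,0)$ is **constant**. Therefore
$$
u_2(t,0,0)=V(o)\,t\,G(t,0,0). \tag{10}
$$
Neither $u_1$ nor $w$ needs to be computed.

## 4. Proof of Theorem 1

Fix an odd integer $N=2n+1\ge5$, and let $U=u_0+\cdots+u_N$. Let $\chi$ be a smooth function that is compactly supported in the chart of Proposition 2 and equals $1$ near $o$. Define
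$$
q=\chi\,\psi\,U\quad\text{on }(0,\infty)\times M .
$$

**Initial value.** As $\varepsilon\to0$, the functions $G(\varepsilon,\cdot)$ form an approximate identity. For $j\ge1$, the functions $u_j(\varepsilon,\cdot)$ tend to $0$ in $L^1$, by (7). Since $\chi$, $\psi$ and $d\mu/(dx\,dy)$ equal $1$ at $o$,
$$
\int_Mq(\varepsilon,\cdot)\,\phi\,d\mu\longrightarrow\phi(o)\qquad\text{for every continuous }\phi. \tag{11}
$$

**Error in the equation.** Summing (9) over $1\le j\le N$, and using $Hu_0=0$, gives
$$
(\rho\,\partial_t-L_0-V)U=\sum_{j=0}^N\Big(\rho-\sum_{m=0}^{N-j}\rho_m\Big)\partial_tu_j-\sum_{j=0}^N\Big(V-\sum_{m=0}^{N-2-j}V_m\Big)u_j ,
$$
where empty sums are zero. On the support of $\chi$, Taylor's theorem bounds the first parenthesis by $C\|z\|^{N-j+1}$ and the second by $C\|z\|^{\max(N-j-1,\,0)}$. Since $\partial_tu_j\in E_{j-2}$, estimate (7) shows that every term is $O(t^{(N-5)/2})$, uniformly in $z$, for $0<t\le1$.

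By (3),
$$
(\partial_t-L)q=\chi\rho^{-1}\psi\,(\rho\,\partial_t-L_0-V)U-[L,\chi](\psi U).
$$
The commutator term is supported in a compact set that avoids $o$. There $U$ and its first derivatives decay faster than any power of $t$, by (7). Hence
$$
\sup_M|(\partial_t-L)q(t,\cdot)|\le Ct^{(N-5)/2}=Ct^{n-2}\qquad(0<t\le1). \tag{12}
$$

**Comparison with $p$.** Let $0<t,\varepsilon\le\frac12$, and apply (1) to $\varphi(\tau,\cdot)=q(t+\varepsilon-\tau,\cdot)$. Since $p_\tau\geq 0$ has mass at most $1$, estimate (12) gives
$$
\Big|\int_Mq(\varepsilon,\cdot)\,p_t\,d\mu-q(t+\varepsilon,o)\Big|\le Ct\,(t+\varepsilon)^{n-2}.
$$
Let $\varepsilon\to0$, and use (11) with $\phi=p_t$. We obtain
$$
p(t,o,o)=\sum_{j=0}^{2n+1}u_j(t,0,0)+O(t^{n-1}).
$$
By (8), the odd terms vanish, and $u_{2i}(t,0,0)=A_it^i\,G(t,0,0)$ for constants $A_i$ that do not depend on $n$. Thus
$$
p(t,o,o)=\frac{\sqrt{12}}{2\pi t^2}\big(1+A_1t+\cdots+A_nt^n+O(t^{n+1})\big).
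$$
By (10), $A_1=V(o)$. By Proposition 2, this is (2). $\square$

## Appendix. $K_1$ and $K_2$ as curvature coefficients

The proof above is complete. In [2], $K_1$ and $K_2$ are also described as two coefficients of a curvature $R_{22}$ of the associated control problem. So that nothing rests on a result of [2], we verify this description, by a shortened form of the computation in [2, §4].

On $T^*M$, let $h_i(\lambda)=\langle\lambda,X_i\rangle$ and $\mathcal H=h_0+\frac12h_1^2$, and let $\sigma$ be the symplectic form. A dot denotes the Lie derivative along the Hamiltonian field of $\mathcal H$. The curvature is $R_{22}=\sigma(\dddot e,\ddot e)$. Here $e$ is the vector field, unique up to sign, such that $e$ and $\dot e$ are vertical and $\sigma(\ddot e,\dot e)=1$.

Write $\equiv$ for equality modulo functions $\phi_0+\phi_1h_1$, where $\phi_0,\phi_1$ are functions on $M$. The claim is that
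$$
R_{22}\equiv K_1h_1^2+K_2h_2 .
$$

Let $(\theta,\zeta)$ be the fibre coordinates dual to $(s,y)$. Then
$$
\sigma=d\theta\wedge ds+d\zeta\wedge dy,\qquad \mathcal H=\tfrac12\theta^2+a\theta+f\zeta,\qquad h_1=\theta,\qquad h_2=\dot h_1=-a_s\theta-f_s\zeta .
$$
Put $e=f_s^{-1}\partial_\zeta$ and $v=\partial_\theta$. Then
$$
\dot e=v-Be,\qquad \dot v=-\partial_s+a_s\partial_\theta+a_y\partial_\zeta,\qquad\text{where }B=ch_1+\frac{X_0f_s}{f_s}-f_y .
$$
Consequently
$$
\ddot e=\dot v-Bv+(B^2-\dot B)e,\qquad \dddot e=\ddot v-B\dot v+(B^2-2\dot B)v\pmod e .
$$
We have $\sigma(v,e)=\sigma(\dot v,e)=0$ and $\sigma(\dot v,v)=1$. Differentiating these gives $\sigma(\ddot v,e)=-1$ and $\sigma(\ddot v,v)=0$. Hence $\sigma(\ddot e,\dot e)=1$, as required, and
$$
R_{22}=\sigma(\ddot v,\dot v)+3\dot B-B^2 .
$$
The formulas for $\dot v$ and $B$ give
$$
\sigma(\ddot v,\dot v)\equiv\mathcal H_{ss}\equiv-ch_2,\qquad \dot B\equiv(X_1c)h_1^2+ch_2,\qquad B^2\equiv c^2h_1^2 .
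$$
Therefore $R_{22}\equiv(3X_1c-c^2)h_1^2+2c\,h_2$, which is the claim.
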